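\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\cS{\mathcal{S}}
\newcommand\Sh{\operatorname{Sh}}
\newcommand\msh{\operatorname{\mu sh}}
\newcommand\lk{\operatorname{lk}}

\begin{document}

\title[Swappable and full stops from cell decompositions]{Swappable and Full Stops from Cell Decompositions\\ {\footnotesize -- Wrapping one stratum at a time --}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda\subseteq S^*M$ be the conormal Legendrian of a subanalytic Whitney stratification of a closed manifold by cells. We prove that a positive contact isotopy of $S^*M\setminus\Lambda$ can carry any compact set arbitrarily close to $\Lambda$, on its negative side. It follows that $\Lambda$ is a swappable stop and a geometric full stop, as Kuo and Li conjectured for triangulations, and that every compact subanalytic Legendrian is contained in such a stop. For conormal Legendrians of stratifications in dimension at most three, and in higher dimensions under a hypothesis on the strata, algebraic and geometric fullness are equivalent. For general stops they are not, and a stop with spherical microlocalization need be neither full nor swappable.
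\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Context and background}
Let $M$ be a closed real analytic manifold of dimension $n\geq1$. A stop is a compact subanalytic Legendrian $\Lambda\subseteq S^*M$. Kuo and Li \cite{KL} proved that the microlocalization
$$m_\Lambda:\Sh_\Lambda(M)\to\msh_\Lambda(\Lambda)$$
is spherical when $\Lambda$ is swappable or full. They also identified its cotwist, tensored with the dualizing sheaf, with the Serre functor on sheaves with perfect stalks. This paper studies the contact geometry behind their two hypotheses.

Fix any smooth Reeb flow $T_t$ on $S^*M$. Write $\Lambda_t=T_t(\Lambda)$ and $\Lambda_I=\bigcup_{t\in I}\Lambda_t$. Fix $\epsilon_0>0$ such that $\Lambda_t\cap\Lambda=\varnothing$ for $0<|t|\leq\epsilon_0$; it exists by Lemma \ref{lem:chord}. A \emph{positive wrapping} of an open set is a contact isotopy $(\varphi_t)_{0\le t\le 1}$, starting at the identity, whose time-dependent Hamiltonian is nonnegative and compactly supported in that set. Negative wrappings have nonpositive Hamiltonians.

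\begin{definition}[\cite{KL}]\label{def:KL}
In (1) and (2), the condition is required for all sufficiently small $\epsilon>0$ and all neighbourhoods $V_\pm$ of $\Lambda_{\pm\epsilon}$.
\begin{enumerate}
\item $\Lambda$ is \emph{swappable} if some positive wrapping of $S^*M\setminus\Lambda$ satisfies $\varphi_1(\Lambda_\epsilon)\subseteq V_-$ and $\varphi_1^{-1}(\Lambda_{-\epsilon})\subseteq V_+$.
\item Fix a collection of linking spheres, one for each component of the smooth Legendrian locus of $\Lambda$. Then $\Lambda$ is a \emph{geometric full stop} if some positive wrapping of $S^*M\setminus\Lambda$ carries this collection into $V_-$.
\item $\Lambda$ is an \emph{algebraic full stop} if the category $\Sh^c_\Lambda(M)$ of compact objects is proper.
\end{enumerate}
\end{definition}

\subsubsection{Context of swappable stops}
Swappability was introduced for Liouville hypersurfaces by Sylvan \cite{Syl}, who showed that it makes the Orlov functor spherical. The condition is restrictive. If a single cosphere fiber is swappable, then the cohomology ring of $M$ is generated by one element \cite{FLS,Dah}.

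The standard examples are fibers of Landau--Ginzburg models. Johns \cite{Joh}, Lee \cite{Lee} and Giroux \cite{Gir} construct Lefschetz fibrations on cotangent bundles from Morse functions or handle decompositions. These are the closest earlier results, but in them the stop is an output of the construction. In sheaf theory the stop is given in advance, usually as the union of conormals
$$\Lambda_\cS=\bigcup_{X\in\cS}N^*_\infty X$$
of a stratification whose strata may be tangent to one another to high order.

\subsubsection{Context of full stops}
For a Whitney triangulation $\cS$, the category $\Sh_{\Lambda_\cS}(M)$ consists of the representations of the face poset, so $\Lambda_\cS$ is an algebraic full stop. These stops are the basic case in the comparison of sheaves with wrapped Fukaya categories by Ganatra, Pardon and Shende \cite{GPS}. Kuo and Li conjectured that they are also swappable and geometrically full \cite[Example 1.3]{KL}. They proved that geometric fullness implies algebraic fullness \cite[Section 5.3]{KL}. They also raised the question of whether sphericality forces a stop to be full or swappable \cite[Section 7]{KL}.

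\subsection{Main results and corollaries}
We prove the conjecture by establishing a stronger property, which concerns all compact sets in the complement of the stop.

\subsubsection{Absorbing stops}

\begin{definition}
A stop $\Lambda$ is \emph{absorbing} if, for every compact $C\subseteq S^*M\setminus\Lambda$ and every neighbourhood $U$ of $\Lambda$, there are a positive wrapping $\varphi$ and a negative wrapping $\psi$ of $S^*M\setminus\Lambda$ with
$$\varphi_1(C)\subseteq U\setminus\Lambda_{[0,\epsilon_0]},\qquad \psi_1(C)\subseteq U\setminus\Lambda_{[-\epsilon_0,0]}.$$
\end{definition}

We call a stratum a \emph{cell} if it is subanalytically homeomorphic to an open ball. Nothing is assumed about its closure.

\begin{theorem}[Section \ref{sec:absorb}]\label{thm:main}
Let $\cS$ be a subanalytic Whitney stratification of $M$ whose strata are cells. Then $\Lambda_\cS$ is absorbing.
\end{theorem}

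\begin{theorem}[Section \ref{sec:swap}]\label{thm:swap}
Every absorbing stop is swappable and is a geometric full stop.
\end{theorem}

\begin{corollary}\label{cor:conj}
The conormal Legendrian of a subanalytic Whitney triangulation is swappable and is a geometric full stop. Every compact subanalytic isotropic subset of $S^*M$ is contained in such a stop.
\end{corollary}

\begin{example}
The Schubert stratification of a complex flag variety is a Whitney stratification by cells. Its conormal Legendrian is therefore swappable and geometrically full. The Serre functor of the corresponding category of sheaves was found in \cite{BBM}.
\end{example}

\subsubsection{Algebraic and geometric conditions}
For conormal Legendrians, Theorem \ref{thm:main} nearly gives a characterization.

\begin{theorem}[Section \ref{sec:full}]\label{thm:equiv}
For a subanalytic Whitney stratification $\cS$ of $M$, each condition below implies the next:
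\begin{enumerate}
\item $\Lambda_\cS$ is absorbing;
\item $\Lambda_\cS$ is a geometric full stop;
\item $\Lambda_\cS$ is an algebraic full stop over $\ZZ$;
\item every stratum is contractible.
\end{enumerate}
They are equivalent if each stratum either has dimension at most $3$, or has dimension at least $6$ and is simply connected at infinity. In particular they are equivalent when $n\leq3$.
\end{theorem}

For other stops the algebraic conditions are strictly weaker.

\begin{proposition}[Section \ref{sec:example}]\label{prop:example}
The cosphere bundle of every closed surface contains an algebraic full stop which is neither swappable nor geometrically full. There is a stop in $S^*T^2$ with spherical microlocalization which is neither swappable nor full.
\end{proposition}

\begin{remark}
These results stop short of a classification of swappable stops. We do not decide whether contractible strata always suffice in Theorem \ref{thm:main}, and we do not construct an open book having $\Lambda_\cS$ as the skeleton of a page. The new content is geometric: for these stops, sphericality of $m_\Lambda$ already follows from algebraic fullness by \cite{KL}.
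\end{remark}

\subsection{Arriving from the correct side}
Bringing $C$ close to $\Lambda$ is not enough. It must also arrive without being linked with $\Lambda$ by short Reeb chords, although different sheets of $\Lambda$ are arbitrarily close to each other.

We handle this with an open, fiberwise convex set $\Gamma$ of covectors pointing towards the lower strata. Curve selection shows that no short chord from $\Lambda$ ends in $\Gamma$. We then push $C$ into $\Gamma$ over one stratum at a time, in increasing dimension, by a geodesic flow along the stratum. Whitney's condition (b) keeps the moving set away from $\Lambda$, and convexity of $\Gamma$ protects what was achieved at earlier stages.

Tubes with widely separated radii are used for related purposes in Nadler's expansions \cite{Nad} and in the cornering construction of \cite[Section 5]{GPS}. The idea of excluding short chords by differentiating along a subanalytic arc also appears in \cite{GPS}.

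\section{Preliminary}

\subsection{Subanalytic geometry}
Embed $M$ analytically in $\RR^N$ and use the induced metric to identify covectors with tangent vectors. Then $S^*M\subseteq\RR^N\times\RR^N$ has the contact form $\alpha_0=\langle\xi,dx\rangle$. Let $\pi:S^*M\to M$ be the projection. We identify subsets of $S^*M$ with conic subsets of $T^*M\setminus0_M$.

\emph{Definable} means globally subanalytic. Definable sets are stable under first-order constructions, and a definable subset of $\RR$ is a finite union of points and intervals. We use the following facts from \cite{DM}.
\begin{itemize}
\item A point in the closure of a definable set is the value at $0$ of an analytic arc which lies in the set for small $s>0$ (curve selection).
\item A positive definable function of $s$ tending to $0$ as $s\to0^+$ has a Puiseux expansion. Hence its logarithmic derivative tends to $+\infty$.
\item The parameter space of a definable family has a finite definable partition, over each piece of which the fibers are definably homeomorphic (Hardt).
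\end{itemize}

A \emph{subanalytic Whitney stratification} is a finite partition of $M$ into connected definable submanifolds of class at least $C^3$, satisfying the frontier condition and the following. Suppose $x_i\in X$ and $x_i'\in X'\neq X$ converge to $x\in X$, the spaces $T_{x_i'}X'$ converge to $\tau$, and the lines $\RR(x_i'-x_i)$ converge to $\ell$. Then
$$\text{(a)}\ \ T_xX\subseteq\tau,\qquad\text{(b)}\ \ \ell\subseteq\tau.$$
These conditions may be tested in any $C^2$ coordinates. By (a), $\Lambda_\cS$ is compact. We write $Z_j$ for the closed union of the strata of dimension at most $j$, and $d_j$ for the Euclidean distance to $Z_j$.

The next theorem collects what we need to compare subanalytic, PL and smooth manifolds.

\begin{theorem}\label{thm:PL}
\begin{enumerate}
\item (\cite{Sh1}) A continuous definable function on a compact definable set is affine on the simplices of some definable triangulation.
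\item (\cite{SY}) Definably homeomorphic compact polyhedra are PL homeomorphic.
\item (\cite{Sh2}) A definable manifold is definably homeomorphic to the interior of a compact PL manifold.
\item (\cite{RS}) The closure of the complement of a PL $k$-ball in a PL $k$-sphere is a PL ball. A regular neighbourhood of the boundary of a compact PL manifold is a collar.
\item (\cite{HM}) A smooth manifold whose Cairns--Whitehead triangulation is a PL ball is diffeomorphic to a disc.
\end{enumerate}
\end{theorem}

Cairns--Whitehead triangulations are stable under $C^1$-small perturbations, so that of a compact definable $C^2$ manifold can be chosen definable; see also \cite{Sh3}. By (2) and (5), such a manifold is diffeomorphic to a disc whenever it is definably homeomorphic to a simplex.

\subsection{Contact isotopies}
We regard contact Hamiltonians as homogeneous functions $H$ of degree one on $T^*M\setminus0_M$, with equations $\dot x=\partial_\xi H$ and $\dot\xi=-\partial_xH$. Positive wrappings are closed under composition and under conjugation by coorientation-preserving contactomorphisms. The inverse of a negative wrapping is positive. If $C$ is compact, multiplying $H$ by a cutoff function equal to $1$ near the trajectories starting in $C$ does not change those trajectories.

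\section{Incoming covectors}

In this section we construct the set $\Gamma$ into which compact sets will be pushed. From Lemma \ref{lem:incoming} onwards, $\cS$ is a stratification by cells and $\Lambda=\Lambda_\cS$. A stratum of least dimension is compact, hence a point. Thus $Z_0\neq\varnothing$ and every $d_j$ is finite.

\subsection{Short Reeb chords}
For $w=(x,\xi)$ and $w'=(x',\xi')$ in $S^*M$, put $a(w,w')=\langle\xi,x'-x\rangle$. Since $\alpha_0$ is positive on the Reeb vector field, there is a constant $K$ such that the definable set
$$E=\{(w,w')\in\Lambda\times S^*M \mid 0<|w'-w|\leq K\,a(w,w')\}$$
contains $(w,T_tw)$ for all $w\in\Lambda$ and all sufficiently small $t>0$.

\begin{lemma}\label{lem:chord}
Let $\Lambda$ be any stop. There is no analytic arc $(w(s),w'(s))$ with $w(0)=w'(0)$ which lies in $E$ and satisfies $\alpha_0(\dot w')\leq0$ for all small $s>0$. In particular, $\Lambda_t\cap\Lambda=\varnothing$ for small $t\neq0$.
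\end{lemma}
\begin{proof}
Since $\Lambda$ is isotropic, $\langle\xi,\dot x\rangle=0$ along such an arc. Therefore
$$\dot a=\langle\dot\xi,x'-x\rangle+\langle\xi-\xi',\dot x'\rangle+\alpha_0(\dot w')\leq K(|\dot w|+|\dot w'|)\,a.$$
The velocities are bounded and $a(0)=0$. Gronwall's inequality gives $a\leq 0$, whereas $a>0$ on $E$.

If $\Lambda$ had arbitrarily short chords, curve selection in $E\cap(\Lambda\times\Lambda)$ would give such an arc, with $\alpha_0(\dot w')=0$.
\end{proof}

Let $\nabla$ denote the gradient on $M$.

\begin{lemma}\label{lem:incoming}
There is $c\in(0,\epsilon_0)$ with the following property. Let $(x,\xi)\in S^*M$ and let $J$ be a nonempty set of indices. Suppose that, for each $j\in J$, the function $d_j$ is $C^1$ near $x$ and $0<d_j(x)<c$. Suppose also that
\begin{equation}\label{eq:incoming}
\xi=\sum_{j\in J}t_jv_j,\qquad t_j>0,\qquad |v_j+\nabla d_j(x)|<2d_j(x).
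\end{equation}
Then $(x,\xi)\notin\Lambda_{(0,c)}$.
\end{lemma}
\begin{proof}
Otherwise there are counterexamples with $c\to0$ and $J$ fixed. The hypotheses on $(x,\xi)$ are definable. Curve selection gives an analytic arc $(w,w')$ in $E$ with $w(0)=w'(0)$, such that $w'=(x',\xi')$ satisfies \eqref{eq:incoming} and $d_j(x'(s))\to0$ for $j\in J$.

The logarithmic derivative of $d_j(x'(s))$ tends to $+\infty$, while $\dot x'$ is bounded. Hence, for small $s>0$,
$$\langle v_j,\dot x'\rangle\leq-\frac{d}{ds}d_j(x')+2d_j(x')|\dot x'|<0.$$
Thus $\alpha_0(\dot w')<0$, contradicting Lemma \ref{lem:chord}.
\end{proof}

\subsection{The incoming cone}
We will choose positive numbers $\delta=(\delta_0,\dots,\delta_{n-1})$ one after another. A statement holds \emph{for all sufficiently small $\delta$} if it holds whenever each $\delta_j$ is below a threshold depending on $\delta_0,\dots,\delta_{j-1}$. Define open sets
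\begin{align*}
O_k&=\{x\in M\mid d_j(x)>\delta_j\text{ for }j<k\},\\
W_j&=\{x\in M\mid \delta_j/2<d_j(x)<2\delta_j,\ \ d_i(x)>\delta_i/2\text{ for }i<j\}.
\end{align*}
We show below that $d_j$ is $C^2$ on $W_j$.

\begin{definition}
Let $\Gamma^k_x\subseteq T_xM$ consist of the nonempty sums $\sum t_jv_j$, over indices $j<k$ with $x\in W_j$, where $t_j>0$ and $|v_j+\nabla d_j(x)|<\delta_j$. Put $\Gamma^k=\bigcup_x\Gamma^k_x$.
\end{definition}

The set $\Gamma^k$ is open, has convex conic fibers, and depends only on $\delta_0,\dots,\delta_{k-1}$. Moreover $\varnothing=\Gamma^0\subseteq\Gamma^1\subseteq\dots\subseteq\Gamma^n$.

\begin{proposition}\label{prop:cone}
Let $U$ be a neighbourhood of $\Lambda$. For all sufficiently small $\delta$:
\begin{enumerate}
\item $d_j$ is $C^2$ on $W_j$. If $x$ lies in the stratum $Y$, the differentials of the functions $d_j|_Y$ with $x\in W_j$ are linearly independent at $x$.
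\item If $x\in Y$, every covector in $\Gamma^n_x$ has nonzero restriction to $T_xY$.
\item $\Gamma^n\subseteq U\setminus\Lambda_{[0,\epsilon_0]}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a small $\theta>0$. Require $\delta_0<\theta$ and $\delta_j<\theta\delta_i/8$ for $i<j$. For $x\in W_j$, every nearest point of $Z_j$ then lies in the compact set
$$K_j=\{z\in Z_j\mid d_i(z)\geq\delta_i/4\text{ for }i<j\}\subseteq Z_j\setminus Z_{j-1}.$$
Near $K_j$, the set $Z_j$ is a $C^3$ submanifold. So for small $\delta_j$ the nearest point $z_j$ is unique, and $d_j$ is $C^2$ near $x$. Its Euclidean gradient is the unit vector $u_j=(x-z_j)/d_j(x)$, which is orthogonal to $T_{z_j}Z_j$.

By the Whitney conditions and compactness of $K_j$, we can also require the following. Let $z\in K_j$, and let $x'$ lie in a stratum $X'$ of dimension greater than $j$, with $|x'-z|\leq3\delta_j$. Then $(x'-z)/|x'-z|$ and all unit vectors of $T_zZ_j$ are within $\theta$ of $T_{x'}X'$.

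Taking $x'=x$ shows that $u_j$ is within $\theta$ of $T_xY$, and hence within $\theta$ of $\nabla d_j(x)$. Now let $x\in W_i\cap W_j$ with $i<j$. Then $|z_j-z_i|\leq3\delta_i$, and the unit vector along $z_j-z_i$ is within $\theta$ of $u_i$. Apply the requirement at level $i$ with $z=z_i$ and $x'=z_j$. Since $u_j\perp T_{z_j}Z_j$, we obtain
$$|\langle u_i,u_j\rangle|\leq2\theta,\qquad |\langle v,u_j\rangle|\leq\theta|v|\quad\text{for }v\in T_{z_i}Z_i.$$
Up to errors $O(\theta)$, the vectors $u_j$ with $x\in W_j$ are thus orthonormal and tangent to $Y$. Each $v_j$ in the definition of $\Gamma^n_x$ is within $2\theta$ of $-u_j$. This proves (1) and (2) when $\theta$ is small.

Let $\xi=\sum t_jv_j\in\Gamma^n_x$ be a unit vector, so that $t_j\leq2$. Let $i$ be the least index occurring in the sum. The component of $\xi$ along $T_{z_i}Z_i$ is $O(\theta)$, and $|x-z_i|<2\theta$. Hence $(x,\xi)$ is within $O(\theta)$ of $\Lambda$, with a constant depending only on $M$.

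Let $c$ be as in Lemma \ref{lem:incoming}. For small $\theta$, the set $\Gamma^n$ lies in the neighbourhood $U\setminus\Lambda_{[c,\epsilon_0]}$ of $\Lambda$. It misses $\Lambda$ by (2). It misses $\Lambda_{(0,c)}$ by Lemma \ref{lem:incoming}, because $\delta_j<2d_j$ and $d_j<2\theta<c$ on $W_j$.
\end{proof}

\subsection{Cores of cells}
Let $Y$ be a stratum of dimension $k\geq1$. By Proposition \ref{prop:cone}(1),
$$Y_\delta=\{x\in Y\mid d_j(x)\geq\delta_j\text{ for }j<k\}$$
is a compact $C^2$ manifold with corners for all sufficiently small $\delta$.

\begin{lemma}\label{lem:core}
For all sufficiently small $\delta$, the set $Y_\delta$ is definably homeomorphic to a $k$-simplex.
\end{lemma}
\begin{proof}
By Hardt's theorem, the set of $\delta$ for which the conclusion fails is definable. It suffices to show that $0$ is not in its closure. If it were, curve selection would give an arc $\delta(s)$ in this set whose coordinates increase strictly from $0$ on some interval $[0,s_0]$. Put
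$$\rho(x)=\max\{s\in[0,s_0]\mid d_j(x)\geq\delta_j(s)\text{ for }j<k\}.$$
This function is definable and continuous on $\overline Y$. It vanishes exactly on $\overline Y\setminus Y$, and $Y_{\delta(s)}=\{\rho\geq s\}$.

Since $Y$ is a cell, $\rho$ defines a continuous definable function on the one-point compactification $S^k$ of $Y$, with a single zero. Triangulate so that $\rho$ is affine on simplices. The resulting polyhedron is a PL sphere by Theorem \ref{thm:PL}(2). For small $s$, the set $\{\rho\leq s\}$ is a cone neighbourhood of a vertex, hence a PL ball. Then $\{\rho\geq s\}$ is a PL ball by Theorem \ref{thm:PL}(4), a contradiction.
\end{proof}

\begin{proposition}\label{prop:chart}
For all sufficiently small $\delta$, the following holds for every compact $A\subseteq Y\cap O_k$. There is a closed disc $B\subseteq Y\cap O_k$ containing $A$ in its interior, and there are $C^3$ coordinates $(x,y)\in\RR^k\times\RR^{n-k}$ near $B$, such that
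$$Y=\{y=0\},\qquad B=\{|x|\leq1,\ y=0\},\qquad x\cdot dx\in\Gamma^k\ \text{ along }\partial B.$$
\end{proposition}
\begin{proof}
Choose nondecreasing definable $C^2$ functions $g_j$ on $[0,\infty)$, with $g_j(t)=t$ near $0$ and $g_j$ constant for $t\geq\delta_j/2$. Put $f=\prod_{j<k}g_j(d_j-\delta_j)$ on the set where all $d_j\geq\delta_j$. This function is $C^2$ and positive on $O_k$. Wherever $f$ is positive and small, $-df$ is a nontrivial nonnegative combination of the covectors $-dd_j$ for which the point lies in $W_j$. Hence $-df\in\Gamma^k$ there.

By Proposition \ref{prop:cone}(2), for small $b>0$ the set $B=\{f\geq b\}\cap Y_\delta$ is a compact definable $C^2$ manifold with boundary. It contains $A$ in its interior. Triangulate $Y_\delta$ so that $f$ is affine on simplices. The polyhedron is a PL ball by Lemma \ref{lem:core}, and the zero set of $f$ is its boundary. For small $b$, the set $\{f\leq b\}$ is a regular neighbourhood of the boundary, hence a collar. So $B$ is definably homeomorphic to a simplex, and is therefore diffeomorphic to a disc.

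Choose a complement to $TY$ in $TM|_B$ which lies in $\ker df$ along $\partial B$, and trivialize it. With this splitting and a parametrization of $B$ by the unit disc, $x\cdot dx$ is a positive multiple of $-df$ along $\partial B$. Approximate the parametrization and the normal frame by $C^3$ ones, and take the associated tubular coordinates. The required conditions are open, so they persist.
\end{proof}

\section{Absorption from cell decompositions}\label{sec:absorb}

We now prove Theorem \ref{thm:main}. Throughout, $\delta$ is small enough for Propositions \ref{prop:cone} and \ref{prop:chart}. The inductive step is the following.

\begin{proposition}\label{prop:step}
Let $Y$ be a stratum of dimension $k\geq1$. Let $C\subseteq S^*M\setminus\Lambda$ be compact with $\pi(C\setminus\Gamma^k)\subseteq O_k$. Then there is a positive wrapping $\varphi$ of $S^*M\setminus\Lambda$, supported over $O_k\setminus(Z_k\setminus Y)$, such that
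$$\varphi_1(C)\cap\pi^{-1}(Y)\subseteq\Gamma^k.$$
\end{proposition}

\subsection{Wrapping in a disc}
Fix a smooth radial function $\kappa$ on $\RR^k$ which is nonincreasing in $|x|$, constant near $0$, positive for $|x|<1$ and zero for $|x|\geq1$. Require that $\kappa=\exp(-1/(1-|x|))$ for $|x|$ slightly less than $1$. The Hamiltonian $h(x,p)=\kappa(x)|p|$ has equations
\begin{equation}\label{eq:flow}
\dot x=\kappa\,\frac p{|p|},\qquad \dot p=|\nabla\kappa|\,|p|\,\frac x{|x|}.
\end{equation}
Put $q=\langle x,p\rangle/|p|$.

\begin{lemma}\label{lem:disc}
\begin{enumerate}
\item For initial conditions in a compact subset of $\{|x|<1,\ p\neq0\}$, we have $|x|\to1$, $|p|\to\infty$ and $p/|p|-x\to0$ uniformly as $t\to\infty$.
\item Let $0<\sigma\leq1/2$. If $\gamma>0$ is small enough and initially $1-\gamma\leq|x|\leq1$ and $q\geq-1+\sigma$, then the path $x(t)$, $t\geq0$, has length at most $5\gamma$.
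\end{enumerate}
\end{lemma}
\begin{proof}
Points with $|x|=1$ are fixed. For $|x|<1$, let a prime denote differentiation with respect to the arclength of $x$. With $\lambda=|\nabla\kappa|/\kappa$, equation \eqref{eq:flow} gives
$$(|x|^2)'=2q,\qquad q'=1+\lambda\,\frac{|x|^2-q^2}{|x|}\geq1.$$
So the total length of the path is at most $2$, and $|x|^2$ is a convex function of arclength.

(1) Let $r<1$ exceed all the initial values of $|x|$. The speed is bounded below while $|x|\leq r$. Hence, after a uniformly bounded time, $|x|>r$ and $q>0$ forever. This gives $|x|\to1$. Conservation of $\kappa|p|$ gives $|p|\to\infty$. Conservation of $x\wedge p$, together with $q>0$, gives $p/|p|-x\to0$.

(2) Take $\gamma\leq\sigma/16$ so small that the exponential formula for $\kappa$ holds when $|x|\geq1-2\gamma$. During the first length $\gamma$ of the path we have $|x|\geq1-2\gamma$, so $\lambda\geq1/(4\gamma^2)$. As long as also $q\leq1/2$, we have $|x|^2-q^2\geq\sigma/2$, so $q'\geq\sigma/(8\gamma^2)\geq2/\gamma$. Thus $q$ exceeds $1/2$ within length $\gamma$, unless the whole path is shorter. After that $(|x|^2)'\geq1$, which leaves length at most $4\gamma$.
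\end{proof}

\subsection{Wrapping along a stratum}

\begin{proof}[Proof of Proposition \ref{prop:step}]
The set $A=\pi(C\setminus\Gamma^k)\cap Y$ is compact, because $\overline Y\cap O_k\subseteq Y$. Take $B$ and $(x,y)$ from Proposition \ref{prop:chart}, and let $(p,\eta)$ be the dual coordinates. Represent the points of $C$ near $B$ by unit covectors. Since $C$ misses $N^*_\infty Y$, the function $|p|$ is bounded below on the part of $C$ over a small neighbourhood of $B$.

Let $\chi$ be smooth and nonincreasing on $[0,\infty)$, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For small $r>0$ put
$$H=\chi(|y|/r)\,\kappa(x)\,|p|.$$
It is supported over the tube $\{|x|\leq1,\ |y|\leq r\}$, which lies in $O_k\setminus(Z_k\setminus Y)$. Its flow preserves $y$, and it moves $(x,p)$ by the flow \eqref{eq:flow} at the constant rate $\chi(|y|/r)$. Moreover
\begin{equation}\label{eq:eta}
\eta(t)=\eta(0)+s(t)\,y,\qquad s(t)\geq0.
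\end{equation}

\emph{Step 1: the choice of time.} We claim that, for large $\tau$, the time-$\tau$ flow carries $C\cap\pi^{-1}(Y)$ into $\Gamma^k$. The flow over $Y$ is independent of $r$ and preserves $\eta$. Points over $Y\setminus\operatorname{int}B$ are fixed and already lie in $\Gamma^k$.

At a point $\xi\in C$ over $\partial B$, the component $p$ is not a negative multiple of $x$. Otherwise some positive combination of $\xi$ and $x\cdot dx$ would be a covector of $\Gamma^k$ vanishing on $TY$, contrary to Proposition \ref{prop:cone}(2). By compactness, there is $\sigma>0$ such that $q\geq-1+\sigma$ on the part of $C$ over a neighbourhood of $\partial B$ in $B$.

Consider an initial point $(x_0,\xi_0)\in C$ over $B$ with $|x_0|\geq1-\gamma$. By Lemma \ref{lem:disc}(2) and \eqref{eq:flow}, for every $t\geq0$ we have
$$|x(t)-x_0|\leq5\gamma,\qquad \xi(t)=\xi_0+\mu\,v\cdot dx,$$
where $\mu\geq0$ and $v$ is a weighted average of $x/|x|$ along the path. In particular $|v-x_0|=O(\gamma)$. Both $C\cap\pi^{-1}(\partial B)$ and the covectors $x\cdot dx$ along $\partial B$ form compact subsets of the open set $\Gamma^k$. So for small $\gamma$, the covectors $\xi_0$ and $v\cdot dx$, placed at $x(t)$, lie in $\Gamma^k$. By convexity, $\xi(t)\in\Gamma^k$ for all $t\geq0$.

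Fix such a $\gamma$. The initial points with $|x_0|\leq1-\gamma$ form a compact set. By Lemma \ref{lem:disc}(1) and boundedness of $\eta$, their images in $S^*M$ converge uniformly to the set of directions $x\cdot dx$ along $\partial B$. This proves the claim, and we fix $\tau$.

\emph{Step 2: avoiding the stop.} We claim that, for small $r$, no trajectory starting in $C$ meets $\Lambda$ during $[0,\tau]$. Only trajectories over the tube move. Along them, $(x,p)$ stays in a compact subset of $\{p\neq0\}$ and $\eta(0)$ is bounded, uniformly in $r$.

If the claim failed, \eqref{eq:eta} would give covectors
$$(x_i,y_i;\ p_i,\ \eta_i+s_iy_i)\in\Lambda,\qquad y_i\to0,\quad s_i\geq0,$$
with $\eta_i$ bounded and $|p_i|$ bounded above and below. We have $y_i\neq0$, since $\Lambda$ is given by $p=0$ over $Y$. Pass to a subsequence along which:
\begin{itemize}
\item the points $(x_i,y_i)$ lie in one stratum and converge to a point of $B$;
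\item the tangent spaces of that stratum converge to a space $P$;
\item $y_i/|y_i|\to u$, and the normalized covectors converge to $\zeta$.
\end{itemize}
Then $\zeta$ annihilates $P$. Condition (a) gives $TY\subseteq P$, so the $p$-component of $\zeta$ vanishes. This forces $s_i|y_i|\to\infty$, and hence $\zeta=u\cdot dy$. But condition (b), applied to $(x_i,0)$ and $(x_i,y_i)$, gives $(0,u)\in P$. This contradicts $\zeta|_P=0$.

\emph{Step 3: cutting off.} The trajectories from $C$ during $[0,\tau]$ form a compact set disjoint from $\Lambda$, near which $H$ is $C^2$. Cut off $H$ outside a small neighbourhood of this set. Then approximate it in $C^2$ by a smooth nonnegative Hamiltonian, still supported away from $\Lambda$ and over $O_k\setminus(Z_k\setminus Y)$.

Before the approximation, the image of $C$ misses the compact set $\pi^{-1}(\overline Y)\setminus\Gamma^k$. Over $Y$ this is Step 1, and over $\overline Y\setminus Y$ it is the hypothesis. The same therefore holds after a sufficiently close approximation. Rescaling time finishes the proof.
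\end{proof}

\subsection{Induction on the skeleta}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Fix $C$ and $U$. We choose the numbers $\delta_j$ in order, always below the thresholds of Propositions \ref{prop:cone} and \ref{prop:chart}. At the same time we construct images $C_k$ of $C$ under positive wrappings of $S^*M\setminus\Lambda$, such that
\begin{equation}\label{eq:induction}
\pi(C_k\setminus\Gamma^k)\subseteq O_k\setminus Z_k.
\end{equation}
We can take $C_0=C$, since $O_0=M$ and $\Lambda$ contains the whole fiber over each point of $Z_0$.

Suppose that $C_{k-1}$ and $\delta_0,\dots,\delta_{k-2}$ have been chosen. The compact set $\pi(C_{k-1}\setminus\Gamma^{k-1})$ misses $Z_{k-1}$. So it lies in $O_k$ if $\delta_{k-1}$ is small enough, and then $\pi(C_{k-1}\setminus\Gamma^k)\subseteq O_k$.

Apply Proposition \ref{prop:step} to each stratum of dimension $k$ in turn. Each of these wrappings is the identity over $M\setminus O_k$ and over the other strata of dimension at most $k$. It therefore preserves the hypothesis of the proposition, as well as the conclusions already obtained. The resulting set $C_k$ satisfies \eqref{eq:induction}.

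Since $Z_n=M$, we conclude that
$$C_n\subseteq\Gamma^n\subseteq U\setminus\Lambda_{[0,\epsilon_0]}.$$

Finally, the antipodal map $\iota$ preserves $\Lambda$ and reverses the coorientation, and $\iota T_{-t}\iota$ is again a Reeb flow. Apply the result to this flow, to $\iota(C)$ and to $\iota(U)$. Conjugating by $\iota$ gives the negative wrapping.
\end{proof}

\section{Swappable stops and full stops}

\subsection{From absorption to swappability}\label{sec:swap}
Absorption delivers a set near $\Lambda$, whereas Definition \ref{def:KL} asks for a set near $\Lambda_{-\epsilon}$. Sliding backwards by the Reeb flow would destroy positivity. We use a conjugation instead.

\begin{lemma}\label{lem:relative}
Let $\Lambda$ be absorbing and $0<\epsilon\leq\epsilon_0$. Let $C$ be compact and disjoint from $\Lambda_{[-\epsilon,0]}$, and let $V$ be a neighbourhood of $\Lambda_{-\epsilon}$. Then some positive wrapping of $S^*M\setminus(\Lambda\cup\Lambda_{-\epsilon})$ carries $C$ into $V$. The same holds with the direction of time reversed.
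\end{lemma}
\begin{proof}
The set $C'=T_\epsilon(C)$ misses $\Lambda_{[0,\epsilon]}$. Choose a positive wrapping $\varphi$ of $S^*M\setminus\Lambda$ with
$$C''=\varphi_1(C')\subseteq T_\epsilon(V)\setminus\Lambda_{[0,\epsilon]}.$$
Its support misses $\Lambda_s$ for some small $s\in(0,\epsilon)$. The compact set $\Lambda_{[s,\epsilon]}$ is disjoint from $\Lambda\cup C'\cup C''$. Cutting off the Reeb flow near it gives a contactomorphism $g$ with $g(\Lambda_s)=\Lambda_\epsilon$ which fixes $\Lambda\cup C'\cup C''$ pointwise.

Now $g\varphi_tg^{-1}$ is a positive wrapping of $S^*M\setminus(\Lambda\cup\Lambda_\epsilon)$ carrying $C'$ to $C''$. Conjugate it by $T_{-\epsilon}$. The reversed statement has the same proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:swap}]
A compact set disjoint from $\Lambda$ misses $\Lambda_{[-\epsilon,0]}$ for small $\epsilon$. Applying Lemma \ref{lem:relative} to the union of the linking spheres proves geometric fullness.

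For swappability, let $0<\epsilon\leq\epsilon_0/2$. By the lemma there are
\begin{itemize}
\item a positive wrapping $\beta$ of $S^*M\setminus(\Lambda\cup\Lambda_{-\epsilon})$ with $\beta_1(\Lambda_\epsilon)\subseteq V_-$;
\item a negative wrapping $\psi$ of $S^*M\setminus(\Lambda\cup\Lambda_\epsilon)$ with $\psi_1(\Lambda_{-\epsilon})\subseteq V_+$.
\end{itemize}
Then $\varphi_t=\beta_t\psi_t^{-1}$ is a positive wrapping of $S^*M\setminus\Lambda$. Since $\psi$ fixes $\Lambda_\epsilon$ and $\beta$ fixes $\Lambda_{-\epsilon}$,
\[\varphi_1(\Lambda_\epsilon)=\beta_1(\Lambda_\epsilon)\subseteq V_-,\qquad\varphi_1^{-1}(\Lambda_{-\epsilon})=\psi_1(\Lambda_{-\epsilon})\subseteq V_+.\qedhere\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Open simplices are cells, so the first assertion follows from Theorems \ref{thm:main} and \ref{thm:swap}. A compact subanalytic isotropic set lies in the union of conormals of some subanalytic stratification \cite[Section 8.3]{KS}. This stratification is refined by a subanalytic Whitney triangulation with $C^3$ strata \cite{Cz}. Refinement only enlarges the union of conormals.
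\end{proof}

\subsection{Fullness of conormal Legendrians}\label{sec:full}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
The implication (1)$\Rightarrow$(2) is Theorem \ref{thm:swap}, and (2)$\Rightarrow$(3) is proved in \cite[Section 5.3]{KL}.

Assume (3). The category $\Sh_{\Lambda_\cS}(M)$ consists of the sheaves which are locally constant on the strata \cite[Section 4]{GPS}. These are the representations of the exit path category \cite[Appendix A]{Lur}. For $x$ in a stratum $Y$, the stalk at $x$ is thus corepresented by a compact object whose endomorphism complex is $C_*(\Omega_xY;\ZZ)$. So $H_*(\Omega_xY;\ZZ)$ is finitely generated as an abelian group.

In particular $\pi_1(Y)$ is finite. The universal cover of $Y$ then has the homotopy type of a finite complex, and its loop space has bounded homology. By Serre's theorem \cite{Ser}, it is contractible. A nontrivial finite group cannot act freely on a contractible finite-dimensional manifold, so $Y$ is contractible. This proves (4).

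Finally, assume (4) and the hypothesis on the strata. By Theorem \ref{thm:PL}(3), a stratum is definably homeomorphic to the interior of a compact contractible PL manifold $Q$. If $\dim Q\leq3$, then $Q$ is a PL ball, by the Poincar\'e conjecture in dimension three. If $\dim Q\geq6$, then $\partial Q$ is simply connected, and $Q$ is a PL ball by the $h$-cobordism theorem \cite{RS}. So every stratum is a cell, and Theorem \ref{thm:main} gives (1).
\end{proof}

\section{Example that algebraic fullness does not imply swappability}\label{sec:example}

The example below is invisible to sheaves but is detected by linking numbers. It shows that Corollary \ref{cor:conj} is not a formal consequence of algebraic fullness.

Let $M$ be a closed surface. Let $\Lambda^0$ be either empty or the conormal Legendrian of a subanalytic Whitney triangulation. Choose an open disc in $M$ whose closure misses $\pi(\Lambda^0)$, and a Darboux ball $D$ lying over it.

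In $D$, take two oriented subanalytic Legendrian knots $K_1,K_2$ which meet at one point, with distinct tangent lines there. Put $\Theta=K_1\cup K_2$. For small $\epsilon$, define an integer matrix by
$$\theta_{ij}=\lk(T_\epsilon K_i,K_j),\qquad\text{so that}\qquad\lk(T_{-\epsilon}K_i,K_j)=\theta_{ji}.$$
The annulus swept out by $K_1$ during $[-\epsilon,\epsilon]$ meets $K_2$ once, transversely. Hence $\theta_{12}-\theta_{21}=\pm1$.

Adding a small zigzag to the front of $K_i$ lowers $\theta_{ii}$ by one and leaves the other entries unchanged. Add at least one zigzag to each knot, and enough of them that $\det\theta>1$. Put $\Lambda=\Lambda^0\sqcup\Theta$.

\begin{lemma}\label{lem:invisible}
We have $\Sh_\Lambda(M)=\Sh_{\Lambda^0}(M)$.
\end{lemma}
\begin{proof}
This is the zigzag argument of \cite[Proposition 5.8]{STZ}. For a sheaf microsupported in $\Lambda$, the three strands of a zigzag give three composable maps between stalks. The two cusps force both composites of consecutive maps to be isomorphisms. Hence all three maps are isomorphisms, and the microstalk vanishes on the zigzag.

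The microstalk then vanishes along each connected set $K_i\setminus(K_1\cap K_2)$. The remaining point cannot be an isolated point of the microsupport, by involutivity \cite[Theorem 6.5.4]{KS}.
\end{proof}

\begin{lemma}\label{lem:obstruction}
The stop $\Lambda$ is neither swappable nor geometrically full.
\end{lemma}
\begin{proof}
Intersection with Seifert surfaces for $K_1$ and $K_2$ inside $D$ defines a homomorphism
$$H_1(S^*M\setminus\Theta;\ZZ)\to\ZZ^2.$$
It vanishes on cycles near $T_{-\epsilon}(\Lambda^0)$. It sends cycles near $T_{-\epsilon}(\Theta)$ into the lattice spanned by the rows of the transpose $\theta^{\mathsf T}$.

If $\Lambda$ were swappable, each $T_\epsilon K_i$ would be homologous in $S^*M\setminus\Theta$ to a cycle near $\Lambda_{-\epsilon}$. Then $\theta=h\theta^{\mathsf T}$ for some integer matrix $h$, and
$$1=\det(\theta-\theta^{\mathsf T})=\det(h-1)\det\theta.$$
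If $\Lambda$ were geometrically full, the same argument applied to the linking circles of $K_1$ and $K_2$ would show that $\theta^{\mathsf T}$ is invertible over $\ZZ$. Both conclusions contradict $\det\theta>1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:example}]
If $\Lambda^0$ comes from a triangulation, then $\Lambda$ is an algebraic full stop by Lemma \ref{lem:invisible}. Lemma \ref{lem:obstruction} gives the first assertion.

For the second, take $M=T^2$ and $\Lambda^0=\varnothing$. Then $\Sh_\Lambda(T^2)$ is the category of local systems, which is not proper. The functor $m_\Lambda$ is zero, and so are its adjoints. Its twist and cotwist are therefore identity functors, and $m_\Lambda$ is spherical. By Lemma \ref{lem:obstruction}, $\Lambda$ is neither swappable nor geometrically full.
\end{proof}

\end{document}
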